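# Arrest and growth of phase domains in chaotic bistable lattices with impurities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaotic bistable maps of slope $\mu$, coupled with strength $\epsilon$ on a square lattice with impurities at mutual distance at least $d$, are studied analytically. We prove that random impurities of arbitrarily small density arrest phase growth at every coupling whenever $\mu-1\le\lceil d\rceil^{-2}$. When the interface width $w=[\mu\epsilon/(4(\mu-1))]^{1/2}$ is large, we show that the smallest droplet that can be frozen has radius of order $wd^2$, with matching upper and lower bounds. Well below this radius, droplets obey the Allen–Cahn law despite the local chaos. Dilute random impurities of density $\rho$ reduce the rate in this law by the factor $1-(\pi-2)\rho$, to first order. For all $1<\mu<2$ we also obtain the exact existence threshold of the chessboard phase, which does not depend on the impurities.

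## I. Introduction

Lattices of coupled bistable maps order much as an Ising ferromagnet does, although they are deterministic and chaotic. For the Miller–Huse map [1], simulations show a threshold coupling for domain growth [2] and curvature-driven growth at large scales [3]. Echeverria, Tucci and Cosenza [4] added inactive sites to this model. Their simulations at $\mu=1.9$ indicate that impurities slow the growth and eventually stop it, that the frozen domains are smaller when impurities are denser, and that chessboard patterns are insensitive to them. Simulations cannot tell arrest from very slow growth, and we know of no proof of these observations for any value of $\mu$.

Rigorous results on pinning concern dynamics that preserve order. They include pinning of interfaces by random obstacles [5], blocking of bistable fronts by perforated walls [6], and the behavior of lattice fronts near a single obstacle [7]. Closest to our arrest theorem is the work of Feldman and Morfe [8], who construct periodic media that pin sufficiently thin Allen–Cahn interfaces in all directions. The present problem differs in two respects. The dynamics is chaotic and does not preserve order, and an impurity is a single site, which may be far smaller than the interface width.

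Here we prove the arrest, for infinite time and all couplings, in an explicit range of $\mu$. We also derive quantitative laws for the growth rate and the critical size. The size law has the form proposed heuristically by Zener for grains pinned by particles [9]. The results on arrest and growth require narrow chaotic bands (for arrest, $\mu\le5/4$ when $d=2$), so they do not cover $\mu=1.9$. The chessboard result does.

Section II defines the model and establishes three lemmas. Section III treats arrest, growth rate, critical size and chessboard states, in that order. Section IV gives the conclusions.

## II. Coupled maps on a lattice with impurities

The impurities form a subset $I$ of $\mathbb Z^2$, or of an $L\times L$ torus. The set $I$ is *$d$-separated*: its points are at mutual Euclidean distance at least $d\ge2$. The other sites are active, and a bond is a pair of adjacent active sites. Each impurity is surrounded by a ring of eight active sites. Hence the active lattice is connected, and each active site $i$ has $\mathcal N_i\in\{2,3,4\}$ active neighbors $j\sim i$. The dynamics of [4] is

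$$x_{t+1}(i)=(1-\epsilon)f(x_t(i))+\frac{\epsilon}{\mathcal N_i}\sum_{j\sim i}f(x_t(j)),\qquad 0\le\epsilon\le1. \tag{1}$$

Here $f(x)=F(3x)/3$, where $F$ is odd and $F(v)=\mu\min(v,2-v)$ for $0\le v\le3$, with $1<\mu<2$. Put

$$\delta=\mu-1,\qquad a=\mu(2-\mu)=1-\delta^2,\qquad w^2=\frac{\mu\epsilon}{4\delta}.$$

The two chaotic attractors of $f$ lie in the invariant *bands* $\pm[a/3,\mu/3]$. Initial values are always taken in these bands. The spin of a site is the sign of $x_t(i)$.

We use the variable $y_t=3f(x_t)$. It has the same sign as $x_t$, and $y_0(i)\in\pm[a,\mu]$. Define

$$\Delta y(i)=\sum_{j\sim i}[y(j)-y(i)],\qquad \mathcal L=\frac4{\mathcal N}\Delta,\qquad W=1+\frac\epsilon4\mathcal L .$$

Then $W$ is a stochastic matrix, and

$$y_{t+1}=F(Wy_t),\qquad \mu W-1=\delta(1+w^2\mathcal L). \tag{2}$$

Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ are positive absolute constants.

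The first lemma confines the chaotic orbit by a monotone one. Call a sequence $\psi_t$ a *barrier* if $\psi_t\le a$ and $\psi_{t+1}\le\max(-\mu,\mu W\psi_t)$ at every active site.

**Lemma 1.** *If $\psi_t$ is a barrier and $y_0\ge\psi_0$, then $y_t\ge\psi_t$ for all $t$. The same holds for $-y_t$.*

*Proof.* For $|v|\le\mu$ we have $|F(v)|\le\mu$ and $F(v)\ge\min(\mu v,a)$. So $y_t\ge\psi_t$ implies
$$y_{t+1}\ge\min\{a,\max(-\mu,\mu W\psi_t)\}\ge\psi_{t+1}.$$
Since $F$ is odd, $-y_t$ is also an orbit. ∎

The other two lemmas concern the medium on $\mathbb Z^2$. Write $\nabla\zeta$ for the differences across bonds, and $\mathcal E(\varphi,\zeta)=\sum\nabla\varphi\,\nabla\zeta=-\sum\zeta\Delta\varphi$ for finitely supported $\zeta$.

Extend a function to each impurity by copying the value at its right-hand neighbor. The differences across the restored bonds are then bounded by sums of differences along the ring. The Sobolev inequality of $\mathbb Z^2$ therefore carries over to the active lattice:

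$$\|\zeta\|_2\le C_0\|\nabla\zeta\|_1\quad\text{for finitely supported }\zeta. \tag{3}$$

The next lemma is Stampacchia's truncation argument [10].

**Lemma 2.** *Let $A=\{\varphi>0\}$ be finite. Suppose $\mathcal E(\varphi,\zeta)\le\beta\|\nabla\zeta\|_1$ for all $\zeta\ge0$ supported in $A$. Then $\|\nabla\varphi_+\|_1\le4\beta|A|$ and $\sup\varphi\le C\beta|A|^{1/2}$.*

*Proof.* For $k\ge0$ let $A_k=\{\varphi>k\}$ and $\zeta=(\varphi-k)_+$. Then $\|\nabla\zeta\|_2^2\le\mathcal E(\varphi,\zeta)\le\beta\|\nabla\zeta\|_1$. At most $4|A_k|$ bonds contribute, so Cauchy–Schwarz gives $\|\nabla\zeta\|_1\le4\beta|A_k|$.

By (3), $(k'-k)|A_{k'}|^{1/2}\le4C_0\beta|A_k|$ for $k'>k$. Thus raising $k$ by $8C_0\beta|A_k|^{1/2}$ divides $|A_k|$ by at least four. These increments sum to at most $16C_0\beta|A|^{1/2}$. ∎

To compare $\mathcal L$ with the continuum Laplacian $\nabla^2$, fix a length $\ell$. For $U\in C_c^3(\mathbb R^2)$ set

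$$TU=(1-w^2\mathcal L)^{-1}\big[(U-\nabla^2U)(\cdot/\ell)\big].$$

The inverse is an averaging operator, because $\mathcal L$ generates a random walk. Below, $U$ and $\nabla^2U$ are evaluated at $i/\ell$ when regarded as lattice functions. By definition,

$$(1+w^2\mathcal L)TU=U+\nabla^2U+2(TU-U). \tag{4}$$

**Lemma 3.** *Let $\ell=w\ge1$. For every $d$-separated $I$,*
$$\|TU-U\|_\infty\le C(d^{-2}+w^{-1})\|U\|_{C^3}.$$

*Proof. Step 1: one impurity at the origin.* Let $\Delta_0$ be the Laplacian of the full lattice and $G$ its potential kernel. The kernel has the symmetries of the square and satisfies [11]
$$\Delta_0G=4\cdot\mathbf 1_{\{0\}},\quad G(0)=0,\quad G(2e_1)=4-\tfrac8\pi,\quad G(i)=\tfrac2\pi\ln|i|+\text{const}+O(|i|^{-2}).$$
Define the dipole field $\xi=(\xi_1,\xi_2)$ by
$$\xi_k(i)=\tfrac\pi8\,[G(i+e_k)-G(i-e_k)].$$
Then $\xi_k(e_k)=\pi/2-1$, $\xi=O(|i|^{-1})$ and $\nabla\xi=O(|i|^{-2})$. At $i=e_k$ we have $\Delta_0(i_k+\xi_k)=-\pi/2$, and deleting the bond to the origin adds $\pi/2$. Together with symmetry, this gives $\Delta(i+\xi)=0$ at all active sites.

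For $d\ge24$, let $\tilde\xi(i)=\vartheta(i/d)\xi(i)$, where $\vartheta$ is smooth and radial, equals 1 for $|X|\le1/8$, and vanishes for $|X|\ge1/4$. Let $B$ be the centered square of half-side $\lfloor d/3\rfloor$. For $d<24$, let $\tilde\xi=0$ and let $B$ be the centered $3\times3$ square.

In both cases the residual $q=\Delta(i+\tilde\xi)$ is odd, supported in $B$, and $O(d^{-3})$. Since its sum is zero, the $\ell^1$ Poincaré inequality on $B$ gives

$$\Big|\sum q\,\zeta\Big|\le Cd^{-2}\|\nabla\zeta\|_{1,B}. \tag{5}$$

*Step 2: all impurities.* Let $\|U\|_{C^3}\le1$, $u(i)=U(i/w)$ and $g_v=w^{-1}(\operatorname{grad}U)(v/w)$. Put
$$u^\sharp=u+\sum_{v\in I}g_v\cdot\tilde\xi(\cdot-v)=u+O(1/w).$$
Taylor's formula gives
$$b:=\Delta u^\sharp-\frac{\mathcal N}4\Delta_0u=\sum_{v\in I}\Big[g_v\cdot q(\cdot-v)+O(w^{-2})\mathbf 1_{\{|\cdot-v|=1\}}\Big].$$
The squares $v+B$ have bounded overlap, and they are disjoint if $d\ge24$. Also $\max_B|\zeta|\le\|\nabla\zeta\|_{1,B}+Cd^{-2}\|\zeta\|_{1,B}$. With (5), this yields

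$$\Big|\sum b\,\zeta\Big|\le\beta\big(\|\nabla\zeta\|_1+\|\zeta\|_1/w\big),\qquad \beta=C(d^{-2}+w^{-1})/w. \tag{6}$$

Let $\chi$ be the bounded solution of $-\Delta\chi+\mathcal N\chi/(4w^2)=b$. Then
$$(1-w^2\mathcal L)(u^\sharp+\chi)=u^\sharp-w^2\Delta_0u=U-\nabla^2U+O(1/w).$$
Hence $TU-U=\chi+O(1/w)$, and it remains to show that $|\chi|\le C\beta w$.

*Step 3: the bound on $\chi$.* Suppose $M=\sup\chi\ge8\beta w$. Choose $i_0$ with $\chi(i_0)\ge3M/4$, and put $\varphi=\chi-M/2-\beta|i-i_0|$. The set $A=\{\varphi>0\}$ has at most $CM^2/\beta^2$ sites, and $\chi>M/2$ on it. For $\zeta\ge0$ supported in $A$, Eq. (6) gives
$$\mathcal E(\varphi,\zeta)+\frac M{8w^2}\|\zeta\|_1\le2\beta\|\nabla\zeta\|_1 .$$
Take $\zeta=\varphi_+$ and use the first conclusion of Lemma 2. This gives $\|\varphi_+\|_1\le CMw^2$, so $|\{\varphi>M/8\}|\le Cw^2$. Since $\varphi(i_0)\ge M/4$, Lemma 2 applied to $\varphi-M/8$ yields $M/8\le C\beta w$. The same argument applies to $-\chi$. ∎

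## III. Phase growth and its arrest by impurities

We begin with frozen configurations. A *trap* is a pattern of impurities in a finite square $\Lambda$, with no impurities in the adjacent layer, that has the following property. If all active sites of $\Lambda$ start in the same band, then some site of $\Lambda$ keeps its spin forever, whatever the medium and the initial state elsewhere.

**Proposition 1.** *Let $m=\lceil d\rceil$ and $\delta\le m^{-2}$. For every $\epsilon\in[0,1]$ there is a $d$-separated trap. If moreover $\delta\le1/(2m^2)$ and $w\ge1/2$, its side can be taken at most $48wm^2$.*

Obtaining stable patterns as local minimizers of an energy is a classical idea [12]. The new step is to minimize over the medium and the state together.

*Proof.* By Lemma 1 and (2), it suffices to find a pattern and a function $\psi$ with values in $[-\mu,a]$, equal to $-\mu$ outside $\Lambda$ and positive somewhere, such that

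$$\psi+w^2\mathcal L\psi\ge0\quad\text{wherever }\psi>-\mu. \tag{7}$$

Put $J=4w^2$. If $J\le1-\delta$, take a $2\times2$ square without impurities and set $\psi=a$ on it. The left side of (7) is $a-J(a+\mu)/2\ge a-J\mu\ge0$.

Now let $J>1-\delta$, and define
$$h_-=4m^2(\mu^2-a^2),\qquad h_+=4\mu^2[1+\min(J,1)].$$
We have $h_-=4\mu^2m^2\delta(2-\delta)\le4\mu^2(2-\delta)<h_+$. Fix $h\in(h_-,h_+)$.

Let $Q$ be a square of side $km$, and let $\Lambda$ be $Q$ enlarged by $n=\lceil\sqrt J\rceil$ square layers. Put $S=\Lambda\cap m\mathbb Z^2$. For $K\subset S$, take $S\setminus K$ as the set of impurities. This set is $d$-separated. Minimize

$$H(K,\psi)=\sum_{\text{bonds }ij}\Big\{J[\psi(i)-\psi(j)]^2+2\mu^2-\psi(i)^2-\psi(j)^2\Big\}-h|K| \tag{8}$$

over all $K\subset S$ and all $\psi$ with values in $[-\mu,a]$ such that $\psi=-\mu$ outside $\Lambda$ and $\psi\ge0$ on $K$. A minimizer exists by compactness. Every bond term is nonnegative.

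*The minimizing set $K$ is not empty if $k$ is large.* As a trial pair, take $K=S\cap Q$ and $\psi=a$ on $Q$, and let $\psi$ decrease linearly to $-\mu$ across the $n$ layers. These layers contain $4n(km+n)$ sites, and at most that many bonds carry a nonzero difference. Each such site or bond contributes at most $4\mu^2$. Hence

$$\min H\le-(h-h_-)k^2+32\mu^2n(km+n). \tag{9}$$

This is negative for large $k$, whereas $H(\emptyset,\psi)\ge0$.

*The minimizer is strictly positive on $K$.* Suppose $\psi(v)=0$ for some $v\in K$. Each of the four bonds at $v$ contributes $2\mu^2+(J-1)\psi(j)^2\ge h_+/4$. Turning $v$ into an impurity deletes these bonds and forfeits one reward $h$. This lowers $H$ by at least $h_+-h>0$, a contradiction.

It follows that $\psi(i)$ can be decreased slightly, without violating any constraint, wherever $\psi(i)>-\mu$. At such a site,
$$0\ge\frac{\partial H}{\partial\psi(i)}=-2\mathcal N_i\,(\psi+w^2\mathcal L\psi)(i),$$
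which is (7).

Under the additional hypotheses, $h_-\le4\mu^2$ and $h_+=8\mu^2$. Take $h=7\mu^2$ and $k=11nm$. The right side of (9) is then at most $\mu^2n^2(32-11m^2)<0$. The side of $\Lambda$ is $11nm^2+2n\le48wm^2$. ∎

Traps occur with positive density in random media. We consider two standard ways of placing impurities on the torus:

- In the *hard-core gas*, each $d$-separated set has probability proportional to $z^{|I|}$, for any fixed $z>0$.
- In *sequential deposition*, the sites attempt to become impurities at independent unit exponential times, and succeed if the separation is respected. The process is stopped at any fixed positive time.

In both cases the density may be arbitrarily small. The initial spins are either independent and unbiased, or a random half of them is positive as in [4]. The initial values within the bands are arbitrary.

**Theorem 1 (arrest).** *Let $1<\mu\le1+\lceil d\rceil^{-2}$ and $0\le\epsilon\le1$. For either random medium there is $p>0$, depending on the parameters but not on $L$, such that the following hold for large $L$ with probability at least $1-e^{-pL^2}$:*

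1. *At least $pL^2$ sites keep spin $+$ forever, and at least $pL^2$ keep spin $-$ forever.*
2. *At every time, at least $pL^2$ bonds join unequal spins.*

*In particular, the system never becomes homogeneous. The mean domain size, defined as area per unit length of interface, never exceeds $1/p$.*

*Proof.* Take a square $B$ with a pattern consisting of two copies of the trap, more than $d$ apart and away from the boundary of $B$. Let $B'$ be the set of sites within distance $d$ of $B$. The torus contains a number of disjoint translates of $B'$ proportional to $L^2$.

In the hard-core gas, condition on the configuration outside $B'$. The probability that $I\cap B'$ is exactly the pattern is at least $\min(1,z)^{|B|}(1+z)^{-|B'|}$. In sequential deposition, the pattern appears whenever its sites are exactly the sites of $B'$ that make an attempt. These events have positive probability and are independent for disjoint translates.

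With independent spins, one trap starts entirely positive and the other entirely negative with probability at least $2^{-|B|}$. So the number of translates in which all of this happens dominates a binomial variable with mean proportional to $L^2$, and Chernoff's bound applies. Each such translate contains a frozen site of each sign. Its active sites are connected, so at every time it contains a bond with unequal spins.

Requiring half of the spins to be positive conditions on an event of probability at least $1/(L^2+1)$ for each medium. This factor is absorbed by decreasing $p$. ∎

We turn to the rate of growth, working on $\mathbb Z^2$. A *droplet of radius $R$* is any initial state that lies in the positive band for $|i|\le R$ and in the negative band elsewhere. Its lifetime $\tau(R)$ is the first time at which all spins are negative. Let $\hat R=R/\ell$ and

$$\eta=\delta+\frac1\ell+\sup\big\{\|TU-U\|_\infty:\ \|U\|_{C^3}\le1,\ \operatorname{supp}U\subset\{|X|\le2\hat R\}\big\}.$$

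**Proposition 2.** *If $\hat R\ge C$ and $\eta\hat R\le c$, then every droplet of radius $R$ satisfies*
$$\tau(R)=\frac{\hat R^2}{2\delta}\Big[1+O\big(\hat R^{-1}+\eta\hat R\big)\Big].$$
*The upper bound also holds for all droplets of smaller radius.*

The barriers below adapt the sine profiles used for the parabolic double obstacle problem [13].

*Proof.* Choose absolute constants in this order: $D$ large, $r_*$ large, $c$ small. Take a sign $\omega=\pm1$, a center $Z\in\mathbb R^2$, and $r_0\ge r_*$ with $|Z|+r_0+5\le2\hat R$. Define
$$\gamma_t=D(\eta+r_t^{-2}),\qquad r_{t+1}=r_t-\delta\,(r_t^{-1}-2\omega\gamma_t),\qquad s_t=\omega(|X-Z|-r_t),$$
up to the first time $t_1$ at which $r_t<r_*$. On the lattice, $X=i/\ell$. Our choices ensure $\gamma_tr_t\le1/4$. Thus $r_t$ decreases, while $\gamma_t$ increases and stays small. One lattice step and one time step together change $s$ by at most $\eta$.

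Let $\theta$ be a smooth function equal to 1 on $[-4,4]$ and supported in $[-5,5]$. Put
$$P_t(s)=e^{-\gamma_ts}\sin s,\qquad U_t=\theta(s_t)\,[\gamma_t/2+P_t(s_t)],\qquad\varphi_t=TU_t .$$
Then $\|U_t\|_{C^3}\le C$ and $\|U_{t+1}-U_t\|_{C^3}\le C\delta$. We also have
$$P''+2\gamma P'+(1+\gamma^2)P=0,\qquad s_{t+1}-s_t=\delta(\omega/r_t-2\gamma_t),\qquad\gamma_{t+1}-\gamma_t=O(\delta\gamma_t^2).$$
For $|s_t|\le7/2$ it follows, with constants independent of $D$, that
$$U_t+\nabla^2U_t=\gamma_t/2+(\omega/r_t-2\gamma_t)P_t'+O(r_t^{-2}+\gamma_t^2),$$
$$(U_{t+1}-U_t)/\delta=(\omega/r_t-2\gamma_t)P_t'+O(r_t^{-2}+\gamma_t^2).$$
By linearity of $T$, $\varphi_{t+1}-\varphi_t=U_{t+1}-U_t+O(\delta\eta)$. Equations (2) and (4) now give

$$\mu W\varphi_t-\varphi_{t+1}=\delta\gamma_t\big[\tfrac12+O(D^{-1}+\gamma_t)\big]\ge0\qquad(|s_t|\le7/2). \tag{10}$$

Next we use $\varphi_t=U_t+O(\gamma_t/D)$ and $P(\pm\pi/2)=\pm1-\pi\gamma/2+O(\gamma^2)$. The maximum of $P$ on $[-\pi/2,\pi]$ is $P(\pi/2)+O(\gamma^2)$. Since $1<(\pi-1)/2<2$, we obtain:

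- (a) $\varphi_t\le1-\gamma_t\le a$ for $-\pi/2\le s_t\le\pi$;
- (b) $\varphi_t\le-1-\gamma_t\le-\mu$ for $|s_t+\pi/2|\le\eta$;
- (c) $\varphi_t\ge1-2\gamma_t$ for $|s_t-\pi/2|\le\eta$;
- (d) $\varphi_t\le1-2\gamma_t$ for $|s_t-\pi|\le\eta$.

Define
$$\psi_t=\begin{cases}-\mu,&s_t<-\pi/2,\\ \max(\varphi_t,-\mu),&-\pi/2\le s_t\le\pi/2,\\ \max(\varphi_t,1-2\gamma_t),&\pi/2<s_t\le\pi,\\ 1-2\gamma_t,&s_t>\pi.\end{cases}$$
By (a), $\psi_t\le a$. The barrier inequality is trivial where $\psi_{t+1}(i)=-\mu$. Two cases remain.

- Suppose $\psi_{t+1}(i)=\varphi_{t+1}(i)$ with $-\pi/2\le s_{t+1}\le\pi$. By (b) and (d), $\psi_t\ge\varphi_t$ at $i$ and its neighbors, so (10) applies.
- Suppose $\psi_{t+1}(i)=1-2\gamma_{t+1}$ with $s_{t+1}>\pi/2$. By (c), $W\psi_t(i)\ge1-2\gamma_t\ge1-2\gamma_{t+1}>0$.

Thus $\psi_t$ is a barrier. To find its duration, note that $2\delta=(r_t^2-r_{t+1}^2)[1+O(\eta\hat R+r_t^{-1})]$. Summation gives

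$$2\delta t_1=r_0^2+O(\hat R+\eta\hat R^3). \tag{11}$$

For the lower bound on $\tau$, take $\omega=-1$, $Z=0$ and $r_0=\hat R-2$. Then $y_0\ge\psi_0$, so the sites near the origin stay positive until time $t_1$.

For the upper bound, take $\omega=1$, $|Z|=r_*+2$ and $r_0=\hat R+r_*+4$. Then $-y_0\ge\psi_0$, whatever the values inside the droplet. At time $t_1$, all sites with $|X-Z|\ge r_*+2$ are negative. The time $t_1$ does not depend on the direction of $Z$, and every site meets this condition for some direction. Hence $\tau\le t_1$. Both bounds now follow from (11). ∎

**Theorem 2 (growth law).** *For every $d$-separated medium, and for $Cw\le R\le cw\min(d^2,w)$,*

$$\tau(R)=\frac{2R^2}{\mu\epsilon}\left[1+O\!\left(\frac wR+\frac R{wd^2}+\frac R{w^2}\right)\right]. \tag{12}$$

*Proof.* Take $\ell=w$. Lemma 3 and $\delta\le1/(2w^2)$ give $\eta\le C(d^{-2}+w^{-1})$. Apply Proposition 2. ∎

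Equation (12) is the Allen–Cahn law [14], with length proportional to $t^{1/2}$. It includes the lattice without impurities ($d=\infty$), and it holds for every orbit, however chaotic.

To isolate the effect of the impurities on the rate, let $I$ be a stationary ergodic $d$-separated random set of density $\rho$, whose law has the symmetries of the square. Its conductivity $\kappa_0$ is the infimum, over bounded stationary functions $\varphi$, of the mean value per lattice site of $\sum_{\text{bonds}}[\nabla(i_1+\varphi)]^2$. Put $\kappa=\kappa_0/(1-2\rho)$, where $1-2\rho$ is the fraction of bonds present. The extension used for (3) gives $\kappa\ge c$, and the choice $\varphi=0$ gives $\kappa\le1$.

**Theorem 3 (slowing down).** *Fix $\epsilon>0$ and the ratio $R/w\ge C$. For almost every medium, as $\mu\downarrow1$,*
$$\tau(R)=\frac{2R^2}{\kappa\epsilon}\big[1+O(w/R)+o(1)\big].$$
*Moreover, $\kappa\le1-\rho/4$ for $d>2$, and $\kappa=1-(\pi-2)\rho+O(\rho/d^2)$ for $d\ge24$.*

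*Proof.* We use Faggionato's theorem on the convergence of resolvents in stationary ergodic media [15], with site weights $\mathcal N_i/4$ and unit conductances. In this setting it states that, almost surely, for every $g\in C_c(\mathbb R^2)$,
$$w^{-2}\sum_i\Big|\big[(1-w^2\mathcal L)^{-1}g(\cdot/w)\big](i)-\big[(1-\kappa\nabla^2)^{-1}g\big](i/w)\Big|^2\to0\quad\text{as }w\to\infty .$$
Take $\ell=w\sqrt\kappa$. For fixed $U$ with $\|U\|_{C^3}\le1$, the function $\chi=TU-U$ then satisfies $\sum\chi^2=o(w^2)$. So for each $k>0$, the set $A=\{|\chi|>k\}$ has $o(w^2)$ sites.

We have $|\Delta TU|\le Cw^{-2}$, and the differences of $U$ across bonds are $O(1/w)$. For $\zeta$ supported in $A$ and large $w$, Eq. (3) gives $\|\zeta\|_1\le Cw\|\nabla\zeta\|_1$. Hence $|\mathcal E(\chi,\zeta)|\le Cw^{-1}\|\nabla\zeta\|_1$. Lemma 2, applied to $\pm\chi-k$, shows that $\|\chi\|_\infty\le k+o(1)$. Therefore $\|\chi\|_\infty\to0$.

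The functions $U$ in the definition of $\eta$ form a totally bounded set in $C^2$, and $\|TU-U\|_\infty\le C\|U\|_{C^2}$. So the convergence is uniform, $\eta\to0$, and Proposition 2 gives the lifetime.

For $d>2$, the function $b=\Delta i_1$ equals $\pm1$ at the horizontal neighbors of the impurities and vanishes elsewhere. Its mean square is $2\rho$. Since $\sum(\nabla b)^2\le8\sum b^2$, the trial function $\varphi=b/8$ gives $\kappa_0\le1-2\rho-\rho/4$.

For $d\ge24$, take $\varphi=\sum_{v\in I}\tilde\xi_1(\cdot-v)$. Each impurity changes the energy by
$$-2-\sum\tilde\xi_1\,\Delta i_1-\sum\tilde\xi_1q_1=-2-(\pi-2)+O(d^{-2}).$$
By (5), a further correction $\zeta$ lowers the energy in each square $v+B$ by at most
$$Cd^{-1}\|\nabla\zeta\|_{2,v+B}-\|\nabla\zeta\|_{2,v+B}^2\le Cd^{-2}.$$
Thus $\kappa_0=1-\pi\rho+O(\rho/d^2)$. Since $\rho\le C/d^2$, the expansion of $\kappa$ follows. ∎

The coefficient $\pi$ in the conductivity of the site-diluted lattice is known [16]. Theorem 3 shows how it enters the motion of interfaces between chaotic phases.

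We can now locate the size at which arrest becomes possible. Let $R_{\min}$ be the infimum of the radii of droplets with infinite lifetime, taken over all $d$-separated media and all initial values in the bands.

**Theorem 4 (smallest frozen domain).** *If $w\ge Cd^2$, then*
$$c\,wd^2\le R_{\min}\le C\,wd^2 .$$

*Proof.* We have $\delta\le1/(2w^2)\le1/(2m^2)$. A droplet that covers the trap of Proposition 1 never disappears, which gives the upper bound.

If $d$ exceeds a suitable absolute constant $d_0$, then $R=cwd^2$ lies in the range of Theorem 2. By the last statement of Proposition 2, all smaller droplets also disappear.

For $d\le d_0$ it suffices to show $R_{\min}\ge cw$. Inequality (3) implies that the $k$-step transition probabilities of the simple random walk on the active lattice are at most $C/(k+1)$ [17]. Averaging over the binomial number of steps gives $W^t(i,j)\le C/(\epsilon t)$.

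Put $u_t=(a+y_t)_+$. The bound $F(v)\le\max(\mu v,-a)$ gives $u_{t+1}\le\mu Wu_t$. At $t=\lceil1/\delta\rceil$ we get $u_t\le C(R+1)^2/w^2$. For $R\le cw$ this is less than $a$, so all spins are negative. ∎

With the relation $\rho\propto d^{-2}$ used in [4], Theorem 4 reads
$$R_{\min}\asymp\frac1\rho\sqrt{\frac{\epsilon}{\mu-1}}.$$

Finally, consider the chessboard states, whose spins are $\pm(-1)^{i_1+i_2}$, on a torus of even side.

**Theorem 5 (chessboard threshold).** *Let $1<\mu<2$ and $\lambda=\mu|1-2\epsilon|$, and let $I$ be any $d$-separated set.*

1. *If $\lambda>1$, put $r=2(\lambda-1)/\lambda\in(0,1)$. The set of chessboard states with $\big|3|x(i)|-1\big|\le r$ at all sites is mapped into its own interior.*
2. *If $\lambda<1$, every orbit that remains a chessboard converges to the unstable state $x=0$.*

*Proof.* In the first case $|y(i)|\in[\mu(1-r),\mu]$, so the values $|y(i)|$ lie within $\mu r/2$ of $\mu(1-r/2)=\mu/\lambda$. Neighbors have opposite signs, and $|1-2\epsilon|\mu/\lambda=1$. Hence $3x_{t+1}(i)=Wy_t(i)$ lies within $\mu r/2<r$ of $\operatorname{sign}[(1-2\epsilon)x_t(i)]$.

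In the second case, Eq. (1) gives
$$\sum_i\mathcal N_i(-1)^{i_1+i_2}x_{t+1}(i)=(1-2\epsilon)\sum_i\mathcal N_i(-1)^{i_1+i_2}f(x_t(i)).$$
Since $|f(x)|\le\mu|x|$, a chessboard orbit satisfies $\sum\mathcal N_i|x_{t+1}(i)|\le\lambda\sum\mathcal N_i|x_t(i)|$. ∎

At $\mu=1.9$ the strong-coupling threshold is therefore $\epsilon=29/38\approx0.763$, for every arrangement of impurities. This is a threshold for existence. The value $\epsilon\approx0.9$ reported in [4] concerns the appearance of chessboard domains from random initial conditions.

## IV. Conclusions

We have proved that impurities stop phase growth in a lattice of chaotic bistable maps. For $\mu\le1+\lceil d\rceil^{-2}$, a large random system stays heterogeneous at every coupling and at arbitrarily small impurity density, except with exponentially small probability. For wide interfaces, domains evolve by the Allen–Cahn law at a rate reduced by the factor $\kappa$, and permanent freezing first becomes possible at radius of order $wd^2$. The threshold of the chessboard phase is $\mu|1-2\epsilon|=1$, whatever the impurities. These results give proofs and explicit laws for effects that were observed numerically in [4].

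Three questions remain open. First, our barriers treat chaos as a worst-case bias, which is too costly at $\mu=1.9$, so we do not decide whether the arrest seen there is permanent. Second, Theorem 1 uses regions with room for further impurities, and so excludes exactly saturated packings. Third, its bound on the mean domain size comes from rare traps and is not expected to be sharp. Theorem 4 determines the size of the smallest frozen domain, not that of a typical one.

## References

[1] J. Miller and D. A. Huse, Phys. Rev. E **48**, 2528 (1993).

[2] A. Lemaître and H. Chaté, Phys. Rev. Lett. **82**, 1140 (1999).

[3] J. Kockelkoren, A. Lemaître and H. Chaté, Physica A **288**, 326 (2000).

[4] C. Echeverria, K. Tucci and M. G. Cosenza, *Phase growth in bistable systems with impurities*, arXiv:0707.4495; see also arXiv:cond-mat/0612097.

[5] N. Dirr, P. W. Dondl and M. Scheutzow, Interfaces Free Bound. **13**, 411 (2011).

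[6] H. Berestycki, F. Hamel and H. Matano, *Front propagation through a perforated wall*, arXiv:2406.04688.

[7] A. Hoffman, H. J. Hupkes and E. Van Vleck, *Entire solutions for bistable lattice differential equations with obstacles*, arXiv:1310.4978.

[8] W. M. Feldman and P. S. Morfe, *The occurrence of surface tension gradient discontinuities and zero mobility for Allen–Cahn and curvature flows in periodic media*, arXiv:2108.00558.

[9] C. Zener, as reported in C. S. Smith, Trans. AIME **175**, 15 (1948).

[10] G. Stampacchia, Ann. Inst. Fourier **15**, 189 (1965).

[11] F. Spitzer, *Principles of Random Walk* (Springer, 1976), Sec. 15; G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge, 2010), Sec. 4.4.

[12] H. Matano, Publ. RIMS **15**, 401 (1979); R. V. Kohn and P. Sternberg, Proc. Roy. Soc. Edinburgh A **111**, 69 (1989).

[13] R. H. Nochetto, M. Paolini and C. Verdi, Math. Models Methods Appl. Sci. **3**, 711 (1993); X. Chen and C. M. Elliott, Proc. R. Soc. Lond. A **444**, 429 (1994).

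[14] S. M. Allen and J. W. Cahn, Acta Metall. **27**, 1085 (1979).

[15] A. Faggionato, *Stochastic homogenization of random walks on point processes*, arXiv:2009.08258.

[16] B. P. Watson and P. L. Leath, Phys. Rev. B **9**, 4893 (1974); Th. M. Nieuwenhuizen, P. F. J. van Velthoven and M. H. Ernst, Phys. Rev. Lett. **57**, 2477 (1986).

[17] W. Woess, *Random Walks on Infinite Graphs and Groups* (Cambridge, 2000), Sec. 14.
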